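\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1.03in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\Ds}{\mathsf D^*}
\newcommand{\egz}{\mathsf s}
\title[Davenport constants with polynomial dependence on the rank]
{Davenport constants with polynomial dependence on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We bound the difference between the Davenport constant and its classical
lower bound $\Ds$ for all finite abelian groups. If $G$ has invariant
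factors $n_1\mid\cdots\mid n_r$ with $r\ge3$, we prove
$\D(G)\le\Ds(G)+r^Cn_{r-2}$ for an absolute constant $C$.
The coefficient of $n_{r-2}$ in earlier bounds of this form was at least
exponential in the rank, and examples show that it must be at least
linear. When $n_r\ge r^Cn_{r-2}$, the same error term is valid for
any number of disjoint zero sums, and the Erd\H os--Ginzburg--Ziv
constant is at most $r^Cn_r$. Both conclusions fail exponentially for
$C_2^r$. The proofs combine the growth of sumsets with interpolation
in three variables over a prime field.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
Let $G$ be a finite abelian group, and write
\[
 G\cong C_{n_1}\oplus\cdots\oplus C_{n_r},
 \qquad 1<n_1\mid\cdots\mid n_r.
\]
Its Davenport constant $\D(G)$ is the smallest length that forces a
sequence over $G$ to have a nonempty subsequence with sum zero.
Repeating each basis element as often as possible shows that
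\[
 \D(G)\ge\Ds(G):=1+\sum_{i=1}^r(n_i-1).
\]
The two sides agree for $p$-groups and for $r\le2$
\cite{OlsonI,OlsonII}. We ask how far apart they can be in general.

\subsection{The size of the correction}
Gao and Geroldinger~\cite[Conjecture~3.7]{GG} conjectured that
$\D(G)-\Ds(G)\le r-1$. Geroldinger, Grynkiewicz, and Zhong asked
whether any function of the rank bounds this difference. Wang~\cite{Wang}
recently showed that none does: in each rank $r\ge5$ the difference can
grow in proportion to the smaller invariant factors. The inductive method
bounds it by a multiple of $n_{r-2}$, but the multiplier is at least
exponential in $r$. Our main result makes the multiplier polynomial.

\begin{theorem}[Polynomial correction]\label{thm:main}
There is an absolute constant $C$ such that every finite abelian group
$G$ of rank $r\ge3$ satisfies
\begin{equation}\label{eq:main}
 \Ds(G)\le\D(G)\le\Ds(G)+r^Cn_{r-2}.
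\end{equation}
\end{theorem}

The error does not involve the two largest invariant factors, and no
condition is placed on the primes dividing $|G|$. In particular,
$\D(G)\sim\Ds(G)$ along any family in which
$n_r/(r^Cn_{r-2})\to\infty$. Only the value of the exponent can be improved.

\begin{proposition}[A linear lower bound]\label{prop:lower}
Let $j\ge1$ and $m\ge2$, and let $q>j$ be odd. The group
$G=C_m^{3j}\oplus C_{2m}^{4j}\oplus C_{2qm}$, of rank $r=7j+1$, satisfies
\[
 \D(G)\ge\Ds(G)+\frac{r-1}{14}\,n_{r-2}.
\]
\end{proposition}

For groups with a growing elementary two-component,
Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:binary}
 \D(H\oplus C_2^r)\le\Ds(H\oplus C_2^r)+2(r+2)^C
\end{equation}
for every abelian group $H$ of rank at most two, whatever its order.

\subsection{Disjoint zero sums and prescribed lengths}
Let $\D_k(G)$ be the smallest length that forces $k$ disjoint nonempty
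zero-sum subsequences. Let $\egz(G)$ be the smallest length that forces
a zero-sum subsequence with exactly $\exp(G)$ terms.

\begin{theorem}[Groups of large exponent]\label{thm:multi}
There is an absolute constant $C$ such that, if $G$ has rank $r\ge3$ and
$n_r\ge r^Cn_{r-2}$, then
\begin{equation}\label{eq:multi}
 0\le\D_k(G)-\Ds(G)-(k-1)n_r\le r^Cn_{r-2}
 \qquad\text{for every }k\ge1,
\end{equation}
and $\egz(G)\le r^Cn_r$.
\end{theorem}

Some hypothesis on the exponent is necessary. The nonzero elements of
$C_2^r$ contain at most $(2^r-1)/3$ disjoint zero sums, so for a suitable
$k$ the middle expression in \eqref{eq:multi} is about $2^r/3$ or more.
Also $\egz(C_2^r)=2^r+1$. Thus the exponential dependence on the rank
disappears once the ratio $n_r/n_{r-2}$ is polynomially large.

\subsection{Connections with earlier work}
Our starting point is the work of Liu~\cite{Liu}. For an odd $p$-group
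$H$, he shows that the correction for $H\oplus C_2^r$ is
$(\D(H)-1)\log_2r+O_H(1)$, with a uniform form when
$r\ge16(\D(H)-1)$. In the opposite range his sphere-covering bound,
which also follows from a criterion of Han and Zhang, leaves an error that grows
with $H$. For $H=C_q$ it has order $\sqrt{rq}$.
The estimate \eqref{eq:binary} has no such dependence.

Alon and Dubiner~\cite{AD} proved $\egz(C_n^r)\le c_rn$. Extracting short
zero sums modulo $n_{r-2}G$ then gives $\D(G)\le\Ds(G)+c_rn_{r-2}$.
Chintamani, Moriya, Gao, Paul, and Thangadurai~\cite{CMGPT} give a
refined form of this bound. Since necessarily $c_r\ge2^r$, that route
cannot lead to \eqref{eq:main}. We must make use of the exponentially
many terms that the extraction may leave behind.

Wang~\cite{Wang} proved $\D(G)\le\frac{16}5rn_r$, which we use when
$n_r/n_{r-2}$ is small. For homocyclic groups, Girard~\cite{Girard}
showed that $\D(C_n^r)\sim rn$ at fixed rank. Gao, Geroldinger, Wang, and
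Zeng~\cite{GGWZ} proved that $\D(C_n^r)=\Ds(C_n^r)$ for fixed $r$ and
large $n$, and that this fails in large rank unless $n$ is a prime power.

Several ingredients are classical. Enlarging a set of sums by a translate
with large boundary goes back to Erd\H os and Heilbronn~\cite{EH},
and was developed in higher rank in \cite{ALM,AD}.
The group-algebra argument is Olson's~\cite{OlsonI}.
The signed weights of Section~\ref{sec:prime} are relatives of the
incidence identities of Pop, Rad, and \c Turca\c s~\cite{PRT}.
Ours need only annihilate polynomials in the sum and the length of a
subsequence, which lets us construct them in every rank with a polynomial
loss. Proposition~\ref{prop:lower} combines simplex blocks, as
in~\cite{Liu}, with Wang's lifting theorem.

\subsection{Organization}
Section~\ref{sec:preliminaries} fixes the parameters and collects the
algebraic tools. Section~\ref{sec:pairings} shows that a few pairs of terms
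can correct a sum in a group of exponent $e$.
Section~\ref{sec:levels} describes the sums with a prescribed number of
terms, and Section~\ref{sec:prime} applies this description to
$C_e^{r-2}\oplus C_{ep}^2$ for large primes $p$.
Section~\ref{sec:proofs} proves the results above.
Section~\ref{sec:questions} lists what remains open.

\section{Standard bounds and full sets}\label{sec:preliminaries}
Sequences are indexed lists, and subsequences are sets of positions.
We write $|X|$ for the length of $X$ and $\sigma(X)$ for its sum.

\subsection{The inductive method}
Let $K\le G$. Removing zero sums one at a time gives the standard inequalities
\begin{align}
 \D_k(G)&\le\D_{\D_k(K)}(G/K),\label{eq:induct}\\
 \D_k(G)&\le\egz(G)+(k-1)\exp(G),\label{eq:short}\\
 \egz(G)&\le\exp(G/K)\,\egz(K)+\egz(G/K),\label{eq:egz-induct}
\end{align}
the last provided that $\exp(G)=\exp(K)\exp(G/K)$. We quote three
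further results. By \cite{OlsonII,HK},
\begin{equation}\label{eq:rank-two}
 \D_k(C_a\oplus C_b)=a+kb-1\qquad(1\le a\mid b).
\end{equation}
By \cite{AD}, for $r\ge2$ there are integers $c_r\ge2$ with
\begin{equation}\label{eq:AD}
 \egz(C_n^r)\le c_rn\quad\text{for all }n,
 \qquad \log c_r=O(r\log r).
\end{equation}
By \cite{Wang}, every nontrivial $G$ of rank $r$ satisfies
\begin{equation}\label{eq:Wang}
 \D(G)\le\tfrac{16}5\,r\exp(G).
\end{equation}

\subsection{Parameters}
Fix $r\ge3$. The notation $r^{O(1)}$ stands for a quantity that depends
only on $r$ and is at most a fixed power of $r$. Put
\begin{equation}\label{eq:parameters}
 \mu=\lceil2r\log_2c_r\rceil,\quad \gamma=8\mu^2,\quad d=144\gamma,\quad
 M=d^2+1,\quad N=4M,\quad t_0=9\gamma^2.
\end{equation}
All of these are $r^{O(1)}$. We have $\mu\ge2r$ and $\gamma\ge288$, and hence
$M\le2^{\gamma/2}$.

Call an integer $e\ge2$ \emph{tame} if it is prime or $e\le c_r^2$.
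Until Section~\ref{sec:proofs}, $e$ denotes a tame integer.
An abelian group $Q$ is \emph{small} if it has rank at most $r$ and $eQ=0$.
A strictly decreasing chain of subgroups of a small group has at most
$\mu$ steps. If $e$ is not prime, then moreover $|Q|\le2^\mu$.

\subsection{Degrees and full sets}
Let $p$ be a prime. For an abelian group $\Gamma$, let $I_\Gamma$ be the
augmentation ideal of $\F_p[\Gamma]$. A function $\psi:\Gamma\to\F_p$ has
\emph{degree less than $w$} if its linear extension vanishes on
$I_\Gamma^w$, that is, if all its $w$-fold differences vanish. The degree
of a product is at most the sum of the degrees. If $\Gamma$ is a finite
direct sum of copies of $\F_p$ and $\Z$, and $w\le p$, then the functions of
degree less than $w$ are exactly the polynomials over $\F_p$ of total degree
less than $w$ in the coordinates. They form the dual space of
$\F_p[\Gamma]/I_\Gamma^w$.

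\begin{definition}
Let $V$ be an $\F_p$-space of dimension at most two, and let $B$ be a
nonempty subset of a coset $b_0+V$ in some abelian group.
We call $B$ \emph{$j$-full} if the elements $[b-b_0]$, for $b\in B$,
span $\F_p[V]/I_V^{j+1}$.
\end{definition}

This does not depend on $b_0$, and a $j$-full set is $i$-full for all
$i\le j$. When $V=0$, a single point is $j$-full for every $j$.

\begin{lemma}\label{lem:full}
\begin{enumerate}
\item A $(2p-2)$-full set is an entire coset of $V$.
\item For $j<p$, a set is $j$-full if and only if no nonzero polynomial
of degree at most $j$ on its coset vanishes on it.
\item The sum of a $j$-full set and a $j'$-full set is $(j+j')$-full.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion follows from $I_V^{2p-1}=0$, and the second from
duality. For the third, translate the sets into $V$. By successive
approximation, $B$ is $j$-full exactly when, for each $i\le j$, every class
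in $I_V^i/I_V^{i+1}$ has a representative in $I_V^i$ supported on $B$.
Now multiply representatives and use $I_V^{i+i'}=I_V^iI_V^{i'}$.
\end{proof}

\begin{lemma}[Full sets in the plane]\label{lem:plane}
Let $1\le j<p$ and $B_1,B_2\subseteq\F_p^2$. If $|B_1|>j^2$ and $B_2$
cannot be covered by $j$ parallel lines, then $B_1+B_2$ is $j$-full.
\end{lemma}
\begin{proof}
Suppose that a nonzero polynomial $P$ of degree at most $j$ vanishes on
$B_1+B_2$. The polynomials $P(x+b)$, for $b\in B_2$, all vanish on $B_1$.
If they had no common factor, two linear combinations of them over
$\overline\F_p$ would be coprime, and B\'ezout's theorem would give
$|B_1|\le j^2$. Hence there is an irreducible curve $\mathcal C$ over
$\overline\F_p$ such that every translate $\mathcal C+b$, for $b\in B_2$,
is a component of $\{P=0\}$.

There are at most $j$ components. Therefore $B_2$ meets at most $j$ cosets of
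the subgroup $\{v\in\F_p^2:\mathcal C+v=\mathcal C\}$. This subgroup is
proper, since a nonzero polynomial of degree less than $p$ cannot vanish
on a translate of $\F_p^2$. It thus lies in a line, contrary to the
hypothesis on $B_2$.
\end{proof}

\section{Pairings in small groups}\label{sec:pairings}
A \emph{pairing} $\Pi$ in a sequence is a family of disjoint pairs of terms,
and $|\Pi|$ is the number of pairs. Let $T(\Pi)$ be the set of sums obtained
by choosing one term from each pair. For a sequence $Y$, let
$\langle Y-Y\rangle$ be the subgroup generated by the differences of its terms.

For a finite set $A$, put $\partial_g(A)=|(A+g)\setminus A|$. Then
\begin{equation}\label{eq:boundary}
 \partial_{g+g'}(A)\le\partial_g(A)+\partial_{g'}(A),\qquad
 |A+\{v,v'\}|=|A|+\partial_{v'-v}(A).
\end{equation}

\begin{lemma}[Covering a coset]\label{lem:coset}
Every sequence over a small group $Q$ has a pairing $\Pi$ with
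$|\Pi|\le\gamma e$ such that $T(\Pi)$ contains a coset of
$\langle Y'-Y'\rangle$, where $Y'$ consists of the unpaired terms.
\end{lemma}
\begin{proof}
First let $e$ be prime. Choose a maximal pairing for which the product
\[
 F=\prod_{\{v,v'\}\in\Pi}([v]-[v'])\in\F_e[Q]
\]
is nonzero. The augmentation ideal has vanishing $(r(e-1)+1)$th power, so
$|\Pi|\le re$. Maximality gives $F[v]=F[v']$ for all unpaired $v,v'$.
The support of $F$ is therefore a nonempty subset of $T(\Pi)$ that is
invariant under $\langle Y'-Y'\rangle$.

Now let $e$ be composite. Start with $A=\{0\}$. As long as two unpaired
terms satisfy $\partial_{v'-v}(A)\ge|A|/(4e\mu)$, pair them and replace
$A$ by $A+\{v,v'\}$. Since $|Q|\le2^\mu$, this stops after at most
$4e\mu^2$ steps. Let $W_1$ be generated by the differences of the
terms still unpaired. An irredundant generating set of such differences has
at most $\mu$ members, so every $w\in W_1$ is a sum of at most $e\mu$ of
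them. Thus $\partial_w(A)\le|A|/4$ by \eqref{eq:boundary}. Averaging over
$w\in W_1$ gives
\[
 \frac34|A|\le\frac1{|W_1|}\sum_{w\in W_1}|A\cap(A+w)|
 \le|A|\max_{q\in Q}\frac{|A\cap(q+W_1)|}{|W_1|}.
\]
So $A$ fills more than half of a coset of $W_1$.

Run the same procedure on the unpaired terms. It produces a set $A'$ that
fills more than half of a coset of the new difference group $W_2\le W_1$.
The set $A$ also fills more than half of some coset of $W_2$.
Hence $A+A'$ contains a coset of $W_2$. At most $8e\mu^2=\gamma e$ pairs
have been used.
\end{proof}

\begin{lemma}[Correcting a sum]\label{lem:absorber}
Let $Y$ be a sequence over a small group. After at most $2\gamma^2e$ terms
are deleted, the remaining sequence $Y_1$ has a pairing $\Pi$ with
$|\Pi|\le\gamma e$ and the following property. If $Z$ consists of unpaired
terms of $Y_1$ and $e$ divides $|Z|+|\Pi|$, then $-\sigma(Z)\in T(\Pi)$.
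\end{lemma}
\begin{proof}
Whenever the deletion of at most $2\gamma e$ terms makes the difference
group smaller, delete them. This happens at most $\mu\le\gamma$ times.
Let $Y_1$ be the result, and put $W=\langle Y_1-Y_1\rangle$.
Take $\Pi$ from Lemma~\ref{lem:coset}. The unpaired terms still have
difference group $W$, so $T(\Pi)$ contains a coset of $W$.
All terms of $Y_1$ lie in one coset $q+W$, and therefore
$T(\Pi)=|\Pi|q+W$. Finally, $-\sigma(Z)\in-|Z|q+W=|\Pi|q+W$, since $eq=0$.
\end{proof}

\section{Sums with a prescribed number of terms}\label{sec:levels}
For a positive integer $h$, put
\[
 G_h=C_e^{r-2}\oplus C_{eh}^2,\qquad H=eG_h\cong C_h^2.
\]
For a subgroup $V\le H$, put $G(V)=\{g\in G_h:eg\in V\}$.
This group contains $V$, and $G(V)/V$ is small.
For a sequence $Y$ over $G_h$ and an integer $u\ge0$, let $L_u(Y)$ be the
set of elements of $H$ that are sums of exactly $eu$ terms of $Y$.
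We call $u$ the \emph{level}.

\subsection{Terms with a common multiple}
\begin{lemma}\label{lem:equal}
Suppose that $eg=\alpha$ for every term $g$ of $Y$. If $u\ge\gamma$ and
$|Y|\ge(u+3\gamma^2)e$, then $u\alpha\in L_u(Y)$.
\end{lemma}
\begin{proof}
Subtract a fixed term $g_0$ from every term. This gives a sequence over the
small group $G(0)$. Apply Lemma~\ref{lem:absorber}, and take any
$eu-|\Pi|$ unpaired terms of $Y_1$. One term from each pair completes them
to a zero sum of length $eu$. Before the translation, its sum was
$eug_0=u\alpha$.
\end{proof}

Taking $u=h$ and using the pigeonhole principle on the $h^2$ values of $eg$,
we obtain
\begin{equation}\label{eq:egz-smooth}
 \egz(G_h)\le h^2(h+3\gamma^2)e\qquad(h\ge\gamma).
\end{equation}
This bound will suffice when $h$ is polynomial in $r$. From here to the end
of Section~\ref{sec:prime}, we assume that $h=p$ is prime and identify $H$
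with $\F_p^2$. The prime $p$ is allowed to divide $e$.

\subsection{Terms with many different multiples}
\begin{lemma}[Growth inside a coset]\label{lem:growth}
Let $Y$ be a sequence over $G(V)$, and let $\lambda$ be a nonzero linear form
on $V$. Suppose that $\lambda(eg)$ takes more than $2M$ values on the terms
$g$ of $Y$, even after any $4\gamma e$ terms are removed. Then there is a
pairing $\Pi$ with $|\Pi|\le2\gamma e$ such that $T(\Pi)$ has a subset that
lies in one coset of $V$ and meets at least $M$ cosets of $\ker\lambda$.
\end{lemma}
\begin{proof}
Work modulo $\ker\lambda$, so that $V$ has order $p$. The \emph{fibers} of a
set are its intersections with the cosets of $V$. We need a fiber with at
least $M$ elements.

Apply Lemma~\ref{lem:coset} in $G(V)/V$, and let $W$ be the resulting
difference group. Choose $A\subseteq T(\Pi)$ with exactly one element above
each point of the coset of $W$ that the lemma provides. If we add further
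pairs, replacing $A$ by $A+\{v,v'\}$, then $A$ continues to lie above a single
coset of $W$. In particular it always has $|W|$ nonempty fibers.

Suppose that every fiber has fewer than $M$ elements and that at most
$2\gamma e$ pairs have been formed. Choose unpaired terms
$v,v_1,\ldots,v_{2M}$ for which the elements $\delta_i=e(v_i-v)\in V$ are
distinct. Each fiber $B$ satisfies
\[
 \sum_{i=1}^{2M}|B\cap(B+\delta_i)|\le|B|^2\le M|B|.
\]
Summing over the fibers, we find $i$ with $\partial_{\delta_i}(A)\ge|A|/2$.
By \eqref{eq:boundary}, $\partial_{v_i-v}(A)\ge|A|/(2e)$.
So adding the pair $\{v,v_i\}$ multiplies $|A|$ by at least $1+1/(2e)$.
After $\gamma e$ such steps we would have
$|A|\ge2^{\gamma/2}|W|\ge M|W|$. A fiber of the required size therefore
appears within $\gamma e$ steps.
\end{proof}

\begin{definition}
A nonempty sequence $Y$ over $G_p$ is \emph{regular along $\alpha+V$} if all
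multiples $eg$ of its terms lie in the affine subspace $\alpha+V$ of $H$, and
each proper affine subspace of $\alpha+V$ contains $eg$ for at most $|Y|/N$
terms $g$.
\end{definition}

\begin{lemma}\label{lem:regular}
Every nonempty sequence $X$ over $G_p$ has a regular subsequence with at least
$|X|/N^2$ terms.
\end{lemma}
\begin{proof}
If some value of $eg$ occurs at least $|X|/N^2$ times, take those terms.
Otherwise, if some affine line contains $eg$ for at least $|X|/N$ terms,
take those. If neither happens, $X$ itself is regular along $H$.
\end{proof}

The next statement is the main step. It says that the sums at a level become
full faster than the level moves away from the two ends of its range.

\begin{proposition}[Fullness at every level]\label{prop:levels}
Let $Y$ be regular along $\alpha+V$, and put $z=\lfloor|Y|/e\rfloor$.
If $u$ is an integer and $t=\min\{u,z-u\}\ge t_0$, then
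$L_u(Y)\cap(u\alpha+V)$ is $3t$-full.
\end{proposition}
\begin{proof}
For $V=0$ this is Lemma~\ref{lem:equal}. Assume $V\ne0$.
Regularity then forces $p\ge N>d$.
Subtract a fixed term $g_0$ from every term, so that $Y$ is a sequence over
$G(V)$. This changes sums of $eu$ terms by $eug_0\in u\alpha+V$.
It remains to find a $3t$-full subset of $V$ consisting of sums of $eu$ terms.

Apply Lemma~\ref{lem:absorber} in $G(V)/V$, obtaining $Y_1$ and $\Pi_0$.
Put $j=\lceil3t/d\rceil$. We shall choose further pairings
$\Pi_1,\ldots,\Pi_j$ in $Y_1$, disjoint from $\Pi_0$ and from each other.
Each will have at most $6\gamma e$ pairs, and each $T(\Pi_i)$ will contain a
$d$-full set $B_i$. The total number of pairs is then at most
\[
 \gamma e+6\gamma e\Bigl(\frac{3t}d+1\Bigr)=\Bigl(7\gamma+\frac t8\Bigr)e.
\]
Consequently the number of terms deleted or paired is at most
\begin{equation}\label{eq:budget}
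 \Bigl(2\gamma^2+14\gamma+\frac t4\Bigr)e\le\frac{te}2\le\frac{|Y|}4.
\end{equation}
By regularity, any nonzero linear form takes at least $3N/4>2M$ values on the
multiples $eg$ of any $3|Y|/4$ terms. So Lemma~\ref{lem:growth} applies to the
unused terms, with any linear form, throughout the construction.

If $\dim V=1$, one application gives a set of at least $M>d$ points, which is
$d$-full. If $\dim V=2$, use three applications. The first two give sets $B'$
and $B''$ with more than $d^2$ points each. There is at most one direction in
which $d$ parallel lines cover $B''$, since two such directions would give
$|B''|\le d^2$. For the third application, take $\ker\lambda$ to be that
direction if it exists, and call the resulting set $B'''$. Then $B''+B'''$ is
not covered by $d$ parallel lines in any direction. By Lemma~\ref{lem:plane},
$B'+B''+B'''$ is $d$-full. This constructs the $\Pi_i$ and $B_i$.

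By Lemma~\ref{lem:full}, the set $B=B_1+\cdots+B_j$ is $3t$-full.
Let $n$ be the number of pairs in $\Pi_0,\ldots,\Pi_j$. By \eqref{eq:budget},
$n\le eu$, and at least $e(z-t)\ge eu$ terms of $Y_1$ are unpaired.
Let $Z$ consist of $eu-n$ of them. Each element of $B+\sigma(Z)$ is a sum of
$eu-|\Pi_0|$ terms of $Y_1$ outside $\Pi_0$, and all these elements are
congruent modulo $V$. By Lemma~\ref{lem:absorber}, a single
$c\in T(\Pi_0)$ satisfies $B+\sigma(Z)+c\subseteq V$. This translate of $B$ is
the required set.
\end{proof}

\begin{corollary}\label{cor:egz-prime}
If $p\ge t_0$, then $\egz(G_p)\le3N^2ep$.
\end{corollary}
\begin{proof}
A sequence of that length has a regular subsequence $Y$ with $z\ge3p$.
At level $u=p$ we have $t=p$ and $u\alpha+V=V$. By
Proposition~\ref{prop:levels} and Lemma~\ref{lem:full}(1),
$L_p(Y)$ contains $V$, and hence contains zero.
\end{proof}

\section{The case of a large prime}\label{sec:prime}
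We record both the sum and the level of a subsequence. Put
$\Gamma=H\oplus\Z$ and
\[
 \Phi(Y)=\{(x,u):u\ge0,\ x\in L_u(Y)\}\subseteq\Gamma.
\]
The only point of $\Phi(Y)$ at level zero is the origin.

\subsection{Signed weights}
\begin{definition}
The \emph{depth} of $Y$ is the largest integer $w\ge0$ for which some
$f\in I_\Gamma^w$ is supported on $\Phi(Y)$ and has coefficient one at the
origin.
\end{definition}

Multiplying such elements shows that the depth of a disjoint union of
sequences is at least the sum of their depths. Evaluating a function against
$f$ gives the following consequence.

\begin{lemma}\label{lem:test}
Suppose that $Y$ has depth at least $w$, and that $\psi:\Gamma\to\F_p$ has
degree less than $w$ and $\psi(0,0)\ne0$. Then $\psi$ is nonzero at a point of
$\Phi(Y)$ of positive level.\qed
\end{lemma}

A block of $e$ terms with sum $x\in H$ has depth at least one, by the element
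$[(0,0)]-[(x,1)]$. We now show that this rate of one unit for every $e$ terms
holds up to a polynomial loss, even when there are no such blocks.

\begin{proposition}[Depth of an arbitrary sequence]\label{prop:depth}
Put $\ell=2t_0\lceil N^2\ln c_r\rceil+1$. Every sequence $Y$ over $G_p$ with
$|Y|<ep$ has depth at least $|Y|/e-\ell$.
\end{proposition}
\begin{proof}
First let $Y$ be regular along $\alpha+V$, and put $z=\lfloor|Y|/e\rfloor<p$.
We claim that the depth is at least
\[
 w=z-2t_0+1\ge|Y|/e-2t_0.
\]
We may assume $w\ge1$. Let $P(x,u)$ be a polynomial over $\F_p$ of degree less
than $w$ that vanishes on $\Phi(Y)\setminus\{(0,0)\}$. Define the polynomial
$\widetilde P(v,u)=P(v+u\alpha,u)$ on $V\oplus\F_p$.

The $w$ levels $u_0\in[t_0,z-t_0]$ are distinct modulo $p$. Treat them in
decreasing order of $t=\min\{u_0,z-u_0\}$. We show that each $u-u_0$ divides
$\widetilde P$. When $u_0$ is reached, at least $z-2t-1$ factors of this kind
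have been removed. The remaining quotient has degree at most
\[
 (w-1)-(z-2t-1)=2t-2t_0+1\le3t,
\]
and its degree is also less than $p$. The removed factors are nonzero at level
$u_0$. So at this level the quotient vanishes on a $3t$-full subset of $V$, by
Proposition~\ref{prop:levels}. Lemma~\ref{lem:full}(2) shows that it vanishes
identically there. Hence it is divisible by $u-u_0$.

Thus $\widetilde P$ has $w$ distinct linear factors and degree less than $w$.
It is zero, and in particular $P(0,0)=0$. It follows that, on polynomials of
degree less than $w$, evaluation at the origin is a linear combination of
evaluations at the other points of $\Phi(Y)$. This relation is an element
$f\in\F_p[\Gamma]$, supported on $\Phi(Y)$ and with coefficient one at the
origin, that annihilates all such polynomials. Since $w\le p$, duality gives
$f\in I_\Gamma^w$. The claim follows.

For general $Y$, remove blocks of $e$ terms with sum in $H$ for as long as
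possible. Since $G_p/H\cong C_e^r$, fewer than $c_re$ terms remain, by
\eqref{eq:AD}. Next use Lemma~\ref{lem:regular} to remove regular subsequences
repeatedly. Each removal multiplies the remaining length by at most
$1-N^{-2}$. After at most $\lceil N^2\ln c_r\rceil$ removals, at most $e$ terms
are left. Adding the depths of the blocks and of the regular subsequences
proves the proposition.
\end{proof}

\subsection{Disjoint zero sums}
\begin{proposition}\label{prop:prime}
Put $k_0=3N^2$ and $\ell'=(k_0+2)\ell$. If $p\ge k_0\ell'+k_0+2$, then
\[
 \D_k(G_p)\le(k+1)ep+k_0\ell'e\qquad\text{for every }k\ge1.
\]
\end{proposition}
\begin{proof}
Put $q_k=(k+1)p+k\ell'$. We prove $\D_k(G_p)\le eq_k$ for $1\le k\le k_0$ by
induction. Let $S$ have $eq_k$ terms. The hypothesis on $p$ gives
$q_k\le(k_0+2)(p-1)$. Cutting $S$ into $k_0+2$ pieces of length less than $ep$,
we see from Proposition~\ref{prop:depth} that its depth is at least
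$q_k-\ell'$.

The indicator of $x=0$ is $\chi(x)=(1-x_1^{p-1})(1-x_2^{p-1})$, of degree
$2p-2$. For $k=1$ the depth is at least $2p$, and Lemma~\ref{lem:test} applied
to $\chi$ gives a nonempty zero sum.

For $k\ge2$, use
\[
 \psi(x,u)=\chi(x)\binom{u-p-1}{q_{k-1}-p}.
\]
Its degree is at most $q_{k-1}+p-2<q_k-\ell'$. We have
$q_{k-1}=kp+(k-1)\ell'$, with $k<p$ and $(k-1)\ell'<p$. Lucas's theorem
therefore gives
\[
 \psi(0,0)=\pm\binom{q_{k-1}}p=\pm k\ne0\quad\text{in }\F_p.
\]
Moreover $\psi$ vanishes at all levels $p<u\le q_{k-1}$. By
Lemma~\ref{lem:test}, $S$ has a nonempty zero-sum subsequence $Z$ with either
$|Z|\le ep$ or $|Z|>eq_{k-1}$.

In the first case, at least $eq_{k-1}$ terms lie outside $Z$, and they contain
$k-1$ further disjoint zero sums. In the second case, set aside one term of $Z$
and find $k-1$ disjoint zero sums among its other terms. Their complement in
$Z$ is a $k$th nonempty zero sum. This completes the induction.

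Finally, $eq_{k_0}\ge\egz(G_p)$ by Corollary~\ref{cor:egz-prime}.
For $k>k_0$, removing $k-k_0$ zero sums of length $ep$ gives
$\D_k(G_p)\le eq_{k_0}+(k-k_0)ep$, which is the stated bound.
\end{proof}

\section{Arbitrary groups}\label{sec:proofs}
\subsection{Two large invariant factors}
We now drop the assumption that $e$ is tame. We use the following observation
twice. An integer $n\ge y\ge2$ has a divisor that is either a prime at least
$y$ or lies in $[y,y^2]$. Indeed, if all its prime factors are less than $y$,
multiply them together until the product first reaches $y$.

\begin{proposition}\label{prop:two}
For $r\ge3$ there are $\rho_r,\Lambda_r=r^{O(1)}$ with the following property.
Let $G=C_e^{r-2}\oplus C_a\oplus C_b$, where $2\le e\mid a\mid b$ and
$a\ge\rho_re$. Then
\[
 \D_k(G)\le a+kb+\Lambda_re\qquad(k\ge1).
\]
If $a=b$, then also $\egz(G)\le\Lambda_rb$.
\end{proposition}
\begin{proof}
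Take $\rho_r=k_0\ell'+k_0+2$, which exceeds $t_0$ and $\gamma$.

Suppose first that $e$ is tame. Choose a divisor $h$ of $a/e$ that is either a
prime at least $\rho_r$ or lies in $[\rho_r,\rho_r^2]$, and put $m=eh$.
There is $\Lambda=r^{O(1)}$ such that
\begin{equation}\label{eq:base}
 \D_j(G_h)\le(j+1)m+\Lambda e\quad(j\ge1),\qquad \egz(G_h)\le\Lambda m.
\end{equation}
In the first case this follows from Proposition~\ref{prop:prime} and
Corollary~\ref{cor:egz-prime}. In the second it follows from
\eqref{eq:egz-smooth} and \eqref{eq:short}. Now
\[
 G/mG\cong G_h,\qquad mG\cong C_{a/m}\oplus C_{b/m}.
\]
By \eqref{eq:rank-two}, $\D_k(mG)+1=(a+kb)/m$. Hence \eqref{eq:induct} and
\eqref{eq:base} give $\D_k(G)\le a+kb+\Lambda e$. If $a=b$, then
\eqref{eq:egz-induct} and \eqref{eq:AD} give
$\egz(G)\le c_2b+\Lambda m\le(c_2+\Lambda)b$.

If $e$ is not tame, then $e>c_r^2$, and the observation gives a tame divisor
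$e'\ge c_r$ of $e$. Put $n=e/e'$, so that $c_rn\le e$. Then
\[
 G/nG\cong C_n^r,\qquad nG\cong C_{e'}^{r-2}\oplus C_{a/n}\oplus C_{b/n}.
\]
The tame case applies to $nG$, because $(a/n)/e'=a/e$. By \eqref{eq:induct},
\eqref{eq:short}, and \eqref{eq:AD},
\[
 \D_k(G)\le n\D_k(nG)+c_rn\le a+kb+(\Lambda+1)e.
\]
If $a=b$, then similarly
$\egz(G)\le n\,\egz(nG)+c_rn\le(c_2+\Lambda+1)b$.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The lower bound in \eqref{eq:multi} comes from adding $(k-1)n_r$ copies of the
last basis element to the usual zero-sum-free sequence. For the upper bounds,
put $e=n_{r-2}$, $a=n_{r-1}$, and $b=n_r$, and assume
$b\ge\rho_r\rho_{r+1}e$.

If $a\ge\rho_re$, embed $G$ in $C_e^{r-2}\oplus C_a\oplus C_b$.
Proposition~\ref{prop:two} gives
\[
 \D_k(G)\le a+kb+\Lambda_re\le\Ds(G)+(k-1)b+\Lambda_re+1.
\]
If $a<\rho_re$, then $b\ge\rho_{r+1}a$. Embed $G\oplus C_b$ in
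$C_a^{r-1}\oplus C_b^2$, and apply Proposition~\ref{prop:two} in rank $r+1$.
Appending $b-1$ copies of a generator of the new summand creates no new zero
sum. Therefore
\[
 \D_k(G)+b-1\le\D_k(G\oplus C_b)\le(k+1)b+\Lambda_{r+1}a.
\]
Since $\Ds(G)\ge b$, we get
$\D_k(G)\le\Ds(G)+(k-1)b+\Lambda_{r+1}\rho_re+1$.

Lastly, $G$ embeds in $C_e^{r-2}\oplus C_b^2$, which has the same exponent.
Hence $\egz(G)\le\Lambda_rb$. All the coefficients are $r^{O(1)}$, so one
absolute constant $C$ serves in the hypothesis and in both conclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_0$ be the constant of Theorem~\ref{thm:multi}. If
$n_r\ge r^{C_0}n_{r-2}$, use \eqref{eq:multi} with $k=1$. Otherwise
\eqref{eq:Wang} gives $\D(G)\le\frac{16}5r^{C_0+1}n_{r-2}$.
Since $r\ge3$, we may take $C=C_0+3$.
\end{proof}

To deduce \eqref{eq:binary}, note that $H\oplus C_2^r$ has rank at most $r+2$,
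and that all its invariant factors except the last two are equal to $2$.

\subsection{The lower bound}
We use Wang's lifting theorem~\cite{Wang} in the following form. Let $A$ have
invariant factors $a_1\mid\cdots\mid a_s$. Suppose that a zero-sum-free sequence
of length $\Ds(A)-1+j$ over $A$ has exactly $k$ distinct terms, and that they
generate $A$. Then, for $m\ge2$, the group
$G=C_m^{k-s}\oplus C_{ma_1}\oplus\cdots\oplus C_{ma_s}$ satisfies
$\D(G)\ge\Ds(G)+mj$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $A=C_2^{4j}\oplus C_{2q}$, and let $g$ generate the last summand.
In each of $j$ independent copies of $C_2^4$, take the seven columns of a
parity-check matrix of the binary simplex code of length seven. These columns
are distinct, they generate $C_2^4$, and each nonempty zero sum among them has
exactly four terms. Add $\frac{q+1}2g$ to each of the $7j$ columns, and append
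$2q-1-2j$ copies of $g$.

A selection whose binary part vanishes uses four columns in each of $i\le j$
copies and none in the others. If it also uses $c$ copies of $g$, its sum is
$(2i+c)g$. For a nonempty selection, $1\le2i+c\le2q-1$. The sequence is
therefore zero-sum free. Its length is $5j+2q-1=\Ds(A)-1+j$, and its $7j+1$
distinct terms generate $A$. The lifting theorem gives
$\D(G)\ge\Ds(G)+mj$ for the stated group. Since $n_{r-2}=2m$ and $r-1=7j$,
this is the assertion.
\end{proof}

\section{Limitations and further questions}\label{sec:questions}
The constant $C$ produced by the proof is effective but large, and we have not
tried to reduce it. Proposition~\ref{prop:lower} is the only obstruction we
know. It is natural to ask whether
\[
 \D(G)-\Ds(G)=O(n_1+\cdots+n_{r-2})
\]
holds for all finite abelian groups, with an absolute implied constant.

Theorem~\ref{thm:main} improves on \eqref{eq:Wang} only when the exponent is
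large compared with $n_{r-2}$. It gives nothing new for homocyclic groups or
in any fixed rank. In particular, it does not decide whether $\D(G)=\Ds(G)$ in
rank three.

The strength of \eqref{eq:binary} is its uniformity in $H$. For fixed $H$ and
$r\to\infty$, it is weaker than the estimates in \cite{Liu}. We do not settle
the questions raised there about limiting logarithmic coefficients, or about
the order of the correction when $|H|$ has several odd prime divisors.

\begin{thebibliography}{99}
\bibitem{AD} N. Alon and M. Dubiner,
\emph{A lattice point problem and additive number theory},
Combinatorica \textbf{15} (1995), 301--309.

\bibitem{ALM} N. Alon, N. Linial, and R. Meshulam,
\emph{Additive bases of vector spaces over prime fields},
J. Combin. Theory Ser. A \textbf{57} (1991), 203--210.

\bibitem{CMGPT} M. N. Chintamani, B. K. Moriya, W. D. Gao, P. Paul, and
R. Thangadurai, \emph{New upper bounds for the Davenport and for the
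Erd\H os--Ginzburg--Ziv constants}, Arch. Math. \textbf{98} (2012), 133--142.

\bibitem{EH} P. Erd\H os and H. Heilbronn,
\emph{On the addition of residue classes mod $p$},
Acta Arith. \textbf{9} (1964), 149--159.

\bibitem{GG} W. Gao and A. Geroldinger,
\emph{Zero-sum problems in finite abelian groups: a survey},
Expo. Math. \textbf{24} (2006), 337--369.

\bibitem{GGWZ} W. Gao, A. Geroldinger, G. Wang, and X. Zeng,
\emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport
constant}, arXiv:2611.24775.

\bibitem{Girard} B. Girard,
\emph{An asymptotically tight bound for the Davenport constant},
J. \'Ec. polytech. Math. \textbf{5} (2018), 605--611.

\bibitem{HK} F. Halter-Koch,
\emph{A generalization of Davenport's constant and its arithmetical
applications}, Colloq. Math. \textbf{63} (1992), 203--210.

\bibitem{Liu} C. Liu,
\emph{Davenport constants with growing binary rank}, arXiv:2610.38447.

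\bibitem{OlsonI} J. E. Olson,
\emph{A combinatorial problem on finite abelian groups, I},
J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{OlsonII} J. E. Olson,
\emph{A combinatorial problem on finite abelian groups, II},
J. Number Theory \textbf{1} (1969), 195--199.

\bibitem{PRT} C. G. Pop, G. C. Rad, and G. C. \c Turca\c s,
\emph{Integral zero-sum incidence identities and Davenport constants in rank
three}, arXiv:2611.20197.

\bibitem{Wang} G. Wang,
\emph{Disproving conjectures on the Davenport and Narkiewicz constants},
arXiv:2609.29878.
\end{thebibliography}
\end{document}
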